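\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\capa{\operatorname{cap}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eop{\hfill$\Box$\vspace{.1in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Entire functions which permute the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a transcendental entire function which maps the positive integers
bijectively onto themselves. It is shown that the least possible exponential type of
$f$ is Pisot's constant $0.84\ldots$, and that this type is attained with any
prescribed cycle structure in which infinitely many points move. The same holds for
the set of all integers, with the constant $0.996\ldots$. This gives a sharp answer
to Problem 2.43 in the collection of Hayman and Lingham, and to a further question
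of Rubel recorded there.
\\
{\bf MSC 2020:} 30D15, 30E05, 11B37.
\end{abstract}

\section{Introduction}

Let $\Omega$ be either $\N=\{1,2,\ldots\}$ or $\Z$. An entire function $f$ will be
said to permute $\Omega$ if it maps $\Omega$ bijectively onto itself. The subject of
this paper is how small the exponential type
$$
\tau(f)=\limsup_{r\to\infty}\frac{\log M(r,f)}{r}
$$
of such a function can be, given that $f$ is transcendental.

The question comes from Problem 2.43 of \cite{HL}, which asks whether necessarily
$\tau(f)\geq\pi$. The lower bounds noted there use only the fact that $f$ takes
integer values. They go back to P\'olya \cite{Pol1}, and are $\log 2=0.693\ldots$
for $\N$ and $\log\frac{3+\sqrt5}{2}=0.962\ldots$ for $\Z$. The bound $\pi$ itself
is defeated by periodic examples, for which no novelty is claimed. Thus
\begin{equation}
f(z)=z+2\sqrt3\,\sin\frac{\pi z}{3}
\label{ex1}
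\end{equation}
has type $\pi/3$ and permutes both $\N$ and $\Z$. But it does no more than exchange
$6k+1$ with $6k+4$ and $6k+2$ with $6k+5$, and in the update to the problem
\cite[Update 2.43]{HL} Rubel asks for an entire function of reasonably small type
which `really' permutes the positive integers.

The constants which govern both questions come from potential theory. Set
\begin{equation}
\phi(w)=e^w\quad\hbox{if $\Omega=\N$},\qquad
\phi(w)=e^w+e^{-w}\quad\hbox{if $\Omega=\Z$},
\label{phi}
\end{equation}
and let $\gamma_\Omega$ be the least $t>0$ for which the image under $\phi$ of the
disc $|w|\leq t$ has logarithmic capacity at least $1$. Then (see Lemma
\ref{numerics})
\begin{equation}
0.843<\gamma_\N<0.845,\qquad 0.996<\gamma_\Z<0.997 .
\label{num}
\end{equation}
In particular both constants are less than $\pi/3$. The second is slightly larger
than the figure $0.9934$ which is often quoted in connection with the following
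theorem. The method is that of Pisot, and a survey may be found in \cite{Wal}.

\begin{thm}[\cite{Pis,Buck,Rob}]\label{pisot}
Let $f$ be an entire function with $f(\Omega)\subseteq\Z$ and
$\tau(f)<\gamma_\Omega$. Then $f$ is a finite sum $\sum P_j(z)e^{w_jz}$, in which
the $P_j$ are polynomials.
\end{thm}

Theorem \ref{pisot} does not by itself decide the problem in either direction. Below
$\gamma_\Omega$ it leaves exponential polynomials to be excluded. Above
$\gamma_\Omega$ there are many integer-valued functions, but their values tend to
grow exponentially, and so to miss nearly all integers. It turns out nevertheless
that $\gamma_\Omega$ is the correct constant, and that the cycle structure may be
prescribed at no extra cost. Two permutations of $\Omega$ are called conjugate if
they are conjugate in the group of all permutations of $\Omega$, that is, if they
have the same number of cycles of each finite or infinite length.

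\begin{thm}\label{main}
Let $\Omega$ be $\N$ or $\Z$.\\
(i) Every transcendental entire function $f$ which permutes $\Omega$ satisfies
$\tau(f)\geq\gamma_\Omega$.\\
(ii) Let $\sigma$ be a permutation of $\Omega$ which moves infinitely many points.
Then there are uncountably many transcendental entire functions $f$, real on the
real axis and with $\tau(f)=\gamma_\Omega$, such that $f$ permutes $\Omega$ and its
restriction to $\Omega$ is conjugate to $\sigma$.
\end{thm}

For example, there is an entire function of type $\gamma_\N$ under which the
positive integers form a single cycle, so that no non-empty finite subset of $\N$ is
mapped into itself. This answers Rubel's question with the smallest possible type.

The hypothesis on $\sigma$ cannot be dropped. If $f$ moves a finite, positive number
of points of $\Omega$, then $\tau(f)\geq\pi$ by Carlson's theorem applied to
$f(z)-z$. Any such permutation $\sigma$ is realised with type $\pi$ by
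\begin{equation}
f(z)=z+\sum_{m\in\Omega}(\sigma(m)-m)\,\frac{\sin\pi(z-m)}{\pi(z-m)} .
\label{ex2}
\end{equation}
Hence the least type is determined for every non-trivial conjugacy class.

Theorem \ref{main} will be deduced from a result which takes account of the growth
in each direction. Call a non-empty compact convex subset $D$ of the strip
$|\Im w|<\pi$ admissible if it is symmetric about the real axis and, when
$\Omega=\Z$, also about the imaginary axis. Write
$$
h(z)=\max\{\Re(wz):w\in D\},
$$
and let $E(D)$ be the class of entire functions $f$ such that
$f(z)=O(e^{h(z)+\varepsilon|z|})$ for every $\varepsilon>0$. When $D$ is the disc
$|w|\leq t$ this condition says that $\tau(f)\leq t$. Finally, call $f$ quasi-linear
if, as in (\ref{ex1}),
$$
f(z)=zP(z)+Q(z),
$$
where $P$ and $Q$ are trigonometric polynomials with a common integer period.

\begin{thm}\label{diagram}
Let $D$ be admissible and let $K=\phi(D)$.\\
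(i) If $\capa K<1$ then every $f\in E(D)$ which permutes $\Omega$ is quasi-linear.\\
(ii) If $\capa K\geq1$ then every permutation of $\Omega$ which moves infinitely
many points is conjugate to the restriction to $\Omega$ of each of uncountably many
functions in $E(D)$. These functions are transcendental, real on the real axis, and
not quasi-linear.
\end{thm}

Part (i) combines Pisot's method with a lower bound for linear recurrences which
depends on Schmidt's subspace theorem. For part (ii) the function is allowed to be
very large on a subset of $\Omega$ of density $1$, where its values can be adjusted
only slightly. All the integers which are missed in this way are then taken on the
complementary set, which is sparse enough for free interpolation.

Such large values cannot be avoided. For permutations of moderate growth the
constant $\pi$ of the original problem is correct, once the quasi-linear functions
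are set aside.

\begin{thm}\label{tame}
Let $f$ be an entire function with $\tau(f)<\pi$ which permutes $\Omega$, and assume
that $\log^+|f(n)|=o(|n|)$ as $|n|\to\infty$ in $\Omega$. Then $f$ is quasi-linear.
If in addition $f$ is transcendental then $\tau(f)\geq\pi/3$.
\end{thm}

The examples (\ref{ex2}) and (\ref{ex1}) show that both constants in Theorem
\ref{tame} are sharp. After some preparatory work, Theorem \ref{diagram} is proved
in \S\ref{pfdiagram}, Theorem \ref{main} in \S\ref{pfmain} and Theorem \ref{tame} in
\S\ref{pftame}.

\section{Preliminaries}

Let $D$ be admissible, and let $D_\varepsilon$ be its closed
$\varepsilon$-neighbourhood, with $\varepsilon>0$ so small that $D_\varepsilon$ is
also admissible. Every $f\in E(D)$ has a P\'olya representation \cite[\S5.3]{Boas}
\begin{equation}
f(z)=\frac1{2\pi i}\int_{\partial D_\varepsilon}e^{wz}B(w)\,dw ,
\label{borel}
\end{equation}
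where $B$ is analytic outside $D$. Carlson's theorem \cite[Theorem 9.2.1]{Boas}
shows that a function of exponential type which is $O(e^{c|z|})$ on the imaginary
axis for some $c<\pi$, and which vanishes at all large integers, is identically
zero. This applies in particular to the members of $E(D)$.

Capacity is monotone, and is continuous under decreasing limits of compact sets
\cite[\S5.1]{Ran}. Hence the least value in the definition of $\gamma_\Omega$ is
attained, and $\capa\phi(D_\varepsilon)\to\capa\phi(D)$ as $\varepsilon\to0$.

\begin{lem}\label{numerics}
The inequalities $(\ref{num})$ hold.
\end{lem}
{\em Proof.} Let $\psi(u)=\sum a_ku^k$ be univalent on a neighbourhood of the disc
$|u|\leq R$, and let $K$ be the image of this disc. Then
\begin{equation}
\Big(\sum_{k\geq1}k|a_k|^2R^{2k}\Big)^{1/2}\leq\capa K\leq
\frac R{2\pi}\int_0^{2\pi}|\psi'(Re^{i\theta})|\,d\theta .
\label{iso}
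\end{equation}
The first inequality says that $K$ has area at most $\pi(\capa K)^2$
\cite[\S5.3]{Ran}. The second says that $\partial K$ has length at least
$2\pi\capa K$, which follows from the mean value property for the derivative of the
exterior conformal map.

For $\Omega=\N$ take $\psi(u)=e^u$ and $R=t$. By Parseval's formula for $e^{u/2}$,
the right side of (\ref{iso}) is $t\sum_{k\geq0}(t/2)^{2k}/k!^2$, which is less than
$0.9996$ for $t=0.843$. The sum on the left is $\sum_{k\geq 1} kt^{2k}/k!^2$, which
exceeds $1.001$ for $t=0.845$.

For $\Omega=\Z$ take $\psi(u)=2\cosh\sqrt u=2+u+u^2/12+\ldots$ and $R=t^2$. The sum
on the left of (\ref{iso}) is at least $R^2+R^4/72$, which exceeds $1.001$ for
$t=0.997$. For $|u|\leq1$, comparison of coefficients shows that
$\psi'(u)=\sum u^k/(2k+1)!$ differs from $(1+u/12+u^2/1440)^2$ by less than
$10^{-4}$. Hence the right side of (\ref{iso}) is at most $1.0071\,t^2$ for
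$t\leq1$, and this is less than $1$ for $t=0.996$.
\eop

Two classical criteria for rationality will be used.

\begin{lem}[\cite{Car,Pol2}]\label{rational}
Let $b_0,b_1,\ldots$ be integers.\\
(i) If $\sum b_nt^{-n-1}$ extends analytically to the unbounded component of the
complement of a compact set of capacity less than $1$, then it is a rational
function.\\
(ii) If $\sum b_nx^n$ converges for $|x|<1$ and extends analytically across some
point of the unit circle, then it is a rational function.
\end{lem}

The next lemma is the form of Theorem \ref{pisot} which is needed here. It is known
\cite{Pis,Buck,Rob}, and the short proof is included to cover both choices of
$\Omega$.

\begin{lem}\label{recur}
Let $D$ be admissible with $\capa\phi(D)<1$, and let $f\in E(D)$ satisfy
$f(\Omega)\subseteq\Z$. Then
\begin{equation}
\sum_{n\geq1}f(n)x^n\quad\hbox{and, if $\Omega=\Z$,}\quad\sum_{n\geq1}f(-n)x^n
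\label{series}
\end{equation}
are rational functions.
\end{lem}
{\em Proof.} Choose $\varepsilon$ with $\capa\phi(D_\varepsilon)<1$. For $k=1,2$ the
function
$$
G_k(t)=\frac1{2\pi i}\int_{\partial D_\varepsilon}\frac{e^{kw}B(w)}{t-\phi(w)}\,dw
$$
is analytic outside $\phi(D_\varepsilon)$. By (\ref{phi}) and (\ref{borel}), its
coefficients at infinity are integer combinations of values of $f$ on $\Omega$. Thus
$G_1$ and $G_2$ are rational by Lemma \ref{rational}(i). If $R$ is a common
denominator then
$$
\int_{\partial D_\varepsilon}e^{kw}\phi(w)^nR(\phi(w))B(w)\,dw=0
\quad\hbox{for $k=1,2$ and $n\geq0$}.
$$
The linear span of the functions $e^{kw}\phi(w)^n$ contains $e^{mw}$ for every
$m\in\Omega$. Writing $R(\phi(w))=\sum r_le^{lw}$ therefore gives the non-trivial
recurrence $\sum r_lf(m+l)=0$, valid for all $m\in\Omega$.
\eop

The following deep estimate is due to Evertse \cite{Ev} and to van der Poorten and
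Schlickewei \cite{PS}. A full proof is in the appendix of \cite{FH}.

\begin{lem}[\cite{Ev,FH,PS}]\label{growth}
Let $G_n=\sum_jP_j(n)\mu_j^n$ be a finite sum, in which the $P_j$ are non-zero
polynomials with algebraic coefficients and the $\mu_j$ are non-zero algebraic
integers. Assume that $\mu_i/\mu_j$ is not a root of unity for $i\neq j$, and that
$\mu=\max|\mu_j|>1$. Then, for each $\varepsilon>0$, the inequality
$|G_n|\geq\mu^{(1-\varepsilon)n}$ holds for all large $n$.
\end{lem}

The construction requires two standard facts about functions of type $0$. For the
first, compare \cite{Lev}.

\begin{lem}\label{product}
Let $S_+\subseteq\N$ have density $0$, and set
$$
\Pi(z)=\prod_{s\in S_+}\left(1-\frac{z^2}{s^2}\right).
$$
Then $\tau(\Pi)=0$. For integers $n$ with $|n|\to\infty$,
$$
|\Pi(n)|\geq e^{-o(|n|)}\quad\hbox{if $|n|\notin S_+$},\qquad
|\Pi'(n)|\geq e^{-o(|n|)}\quad\hbox{if $|n|\in S_+$}.
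$$
\end{lem}
{\em Proof.} Since $S_+$ has density $0$,
$\log M(r,\Pi)\leq\sum\log(1+r^2/s^2)=o(r)$. For the lower bounds let $n>0$. It
suffices to estimate the product over $s\neq n$ at $z=n$, because $1-z^2/n^2$ has
derivative $-2/n$ there. Let $m=o(n)$ be the number of $s\in S_+$ with $s\leq2n$ and
$s\neq n$. Each such $s$ satisfies $|1-n^2/s^2|\geq|s-n|/(2n)$, and the $j$th
smallest of the numbers $|s-n|$ is at least $j/2$. These factors therefore
contribute at least $m!/(4n)^m=e^{-o(n)}$ in modulus. The remaining factors
contribute at least $\exp(-2n^2\sum_{s>2n}s^{-2})=e^{-o(n)}$.
\eop

\begin{lem}\label{major}
Let $\lambda_n\geq1$ for $n\geq0$, with $\log\lambda_n=o(n)$. Then there is an even
entire function $\Phi$ of type $0$, real on the real axis, with
$\Phi(n)\geq\lambda_n$ for all $n\geq0$.
\end{lem}
{\em Proof.} Let $k_n$ be the least even integer with
$k_n\geq\log\lambda_n+\sqrt n$, and set
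$$
\Phi(z)=\lambda_0+\sum_{n\geq1}\lambda_n(z/n)^{k_n}.
$$
For $\varepsilon>0$, $x\geq0$ and $k\in\N$,
\begin{equation}
x^k\leq(k/\varepsilon)^ke^{\varepsilon x}.
\label{power}
\end{equation}
Since $k_n\leq\varepsilon n/e$ for large $n$, the $n$th term of the series then has
modulus at most $e^{-\sqrt n}e^{\varepsilon|z|}$. All terms are non-negative on the
real axis, and the lemma follows.
\eop

\section{Permutations given by recurrences}

\begin{lem}\label{quasi}
Let $D$ be admissible, let $f\in E(D)$ permute $\Omega$, and assume that the series
$(\ref{series})$ are rational. Then $f$ is quasi-linear.
\end{lem}
{\em Proof.} By a lemma of Fatou, a rational power series with integer coefficients
has a denominator in $\Z[x]$ with constant term $1$. Hence for large $n$ the value
$f(n)$, and also $f(-n)$ if $\Omega=\Z$, is given by a sum $\sum P_j(n)\lambda_j^n$,
with non-zero algebraic integers $\lambda_j$ and polynomials $P_j$ having algebraic
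coefficients. Let $q\in\N$ be a multiple of the orders of all roots of unity which
occur among the $\lambda_j$ and their ratios.

Apart from a finite set, $\Omega$ is a disjoint union of finitely many progressions
$\{\pm(qn+r):n\geq n_0\}$. On each of them $f$ is a non-empty sum
$G_n=\sum P_j(n)\mu_j^n$, with new non-zero polynomials $P_j$. Here no ratio
$\mu_i/\mu_j$ with $i\neq j$ is a root of unity, and no $\mu_j$ other than $1$ is a
root of unity. Since the $G_n$ are integers, the set of the $\mu_j$ is closed under
Galois conjugation. If all $|\mu_j|\leq1$, then Kronecker's theorem shows that $G_n$
is a polynomial in $n$, which is non-constant because $f$ is injective on $\Omega$.
Otherwise $|G_n|$ tends to infinity exponentially, by Lemma \ref{growth}. Thus on
each progression either $G_n$ is linear in $n$, or $G_n$ takes only $O(\sqrt X)$
values in $[-X,X]$ as $X\to\infty$.

Let $V$ be the union of the images of the progressions of the first kind. Since $f$
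maps $\Omega$ onto itself, $\Omega\setminus V$ has density $0$. But $V$ is a finite
union of one-sided arithmetic progressions, so that membership of $V$ is periodic
for large positive integers and for large negative integers. It follows that
$\Omega\setminus V$ is finite. By injectivity, a progression of the second kind
would have an infinite image disjoint from $V$. Hence there is none.

Consequently $f(z+2q)-2f(z+q)+f(z)$ vanishes at all large integers, and so
identically by Carlson's theorem. The functions
$$
P(z)=\frac{f(z+q)-f(z)}q,\qquad Q(z)=f(z)-zP(z)
$$
then have period $q$. Being of exponential type, they are trigonometric polynomials.
\eop

\begin{lem}\label{third}
Let $f$ be quasi-linear and transcendental, with $f(\N)\subseteq\Z$. Then
$\tau(f)\geq\pi/3$.
\end{lem}
{\em Proof.} Write $f$ as a finite sum of non-zero terms
$(a_\theta z+b_\theta)e^{i\theta z}$ with distinct real $\theta$, so that
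$\tau(f)=\max|\theta|$. Suppose that $\tau(f)<\pi/3$. Then $|e^{i\theta}-1|<1$ for
each $\theta$. With $\Delta f(z)=f(z+1)-f(z)$, it follows that $\Delta^kf(1)\to0$ as
$k\to\infty$. These numbers are integers, and so they vanish for large $k$. By
Newton's interpolation formula $f$ agrees on $\N$ with a polynomial, and Carlson's
theorem gives a contradiction.
\eop

\section{A triangular interpolation system}\label{system}

Throughout this section $D$ is admissible and $K=\phi(D)$ has capacity at least $1$.
The letter $C$ denotes positive constants, not always the same, which are
independent of $z$ and of all indices. Set
$$
\alpha=\max\{\Re w:w\in D\}.
$$
If $\alpha\leq0$, then $K$ is a compact subset of the closed unit disc which omits
$-1$ when $\Omega=\N$, and a compact subset of $(-2,2]$ when $\Omega=\Z$. Either
would give $\capa K<1$. Hence $\alpha>0$. By convexity and symmetry $\alpha\in D$,
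and also $-\alpha\in D$ if $\Omega=\Z$. Moreover $h(n)=\alpha|n|$ for $n\in\Omega$.

A family $(g_n)$ of entire functions, indexed by integers, will be called small if
for every $\varepsilon>0$ there are $C,\delta>0$ such that
\begin{equation}
|g_n(z)|\leq Ce^{-\delta|n|}e^{h(z)+\varepsilon|z|}
\quad\hbox{for all $n$ and $z$}.
\label{small}
\end{equation}
If $(g_n)$ is small and the $c_n$ grow at most like a power of $|n|$, then
$\sum c_ng_n$ converges locally uniformly to a member of $E(D)$.

The functions in the next lemma take the place of the binomial polynomials in
Newton's series. Their use to produce integer values one at a time is a classical
device. It is important here that $\capa K=1$ is allowed.

\begin{lem}\label{newton}
There is a small family $(e_n)_{n\in\Omega}$ of entire functions, real on the real
axis, such that $e_n(n)=1$, and $e_n(m)=0$ for all $m\in\Omega$ with $m\neq n$ and
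$|m|\leq|n|$.
\end{lem}
{\em Proof.} The image under $\phi$ of the strip $|\Im w|<\pi$ is
$\C\setminus(-\infty,0]$ if $\Omega=\N$, and $\C\setminus(-\infty,-2]$ if
$\Omega=\Z$. The map is injective in the first case, and identifies only $w$ with
$-w$ in the second. Hence
$$
k(z,y)=e^{(z-1)w}\quad(\Omega=\N),\qquad
k(z,y)=e^{zw}+e^{-zw}\quad(\Omega=\Z),\qquad y=\phi(w),
$$
defines an analytic function of $y$ on this image. For $m\in\Omega$, the function
$k(m,y)$ is $y^{m-1}$ in the first case. In the second it is a polynomial in $y$ of
degree $|m|$, which is monic if $m\neq0$.

The set $\Gamma=\phi(\partial D_\varepsilon)$ is a rectifiable Jordan curve
surrounding $K$, to be described once positively, and
$|k(z,y)|\leq Ce^{h(z)+\varepsilon|z|}$ for $y\in\Gamma$. Let $T_n$ be a Fekete
polynomial of degree $n$ for $K$, which is monic and has its zeros in $K$. Let $g$
be the Green function, with pole at infinity, of the unbounded component of
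$\C\setminus K$. Then
$$
\frac1n\log|T_n|\to\log\capa K+g
$$
locally uniformly on that component \cite[\S5.5]{Ran}. Since $\capa K\geq1$ and
$g>0$ on $\Gamma$, there is $\delta>0$ such that $1/|T_n|\leq Ce^{-\delta n}$ on
$\Gamma$. Therefore the functions
$$
I_n(z)=\frac1{2\pi i}\int_\Gamma\frac{k(z,y)}{T_n(y)}\,dy ,
$$
which do not depend on $\varepsilon$, form a small family. Expansion at infinity
shows that $I_n(m)=0$ if $k(m,y)$ has degree at most $n-2$, and that $I_n(m)=1$ if
$k(m,y)$ is monic of degree $n-1$.

For $\Omega=\N$ set $e_n=I_n$. For $\Omega=\Z$, in which case $0\in D$, set $e_0=1$
and
$$
e_n(z)=\frac{z+n}{2n}\,I_{|n|+1}(z)\quad\hbox{for $n\neq0$}.
$$
These functions form a small family with the required values. Since
$h(\bar z)=h(z)$, they may finally be replaced by
$\frac12\big(e_n(z)+\overline{e_n(\bar z)}\big)$.
\eop

Now let
$$
S_+=\{\lfloor k\log k\rfloor:k=3,4,\ldots\}.
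$$
This set has density $0$ and least element $3$, and the successor of any $s\in S_+$
is less than $s+\log s+3$. Hence
\begin{equation}
(x,\,x+\log X+3]\cap S_+\neq\emptyset\quad\hbox{for $3\leq x\leq X$}.
\label{gaps}
\end{equation}
Let $S=\{n\in\Omega:|n|\in S_+\}$. Enumerate $S$ as $s_1,s_2,\ldots$ and
$\Omega\setminus S$ as $p_1,p_2,\ldots$, in both cases in order of non-decreasing
modulus. Then
\begin{equation}
\frac{i-1}2\leq|p_i|\leq Ci,\qquad\frac j2\leq|s_j|\leq Cj^2 .
\label{sizes}
\end{equation}

\begin{lem}\label{basis}
There are small sequences $(u_i)_{i\geq1}$ and $(v_j)_{j\geq1}$ of entire functions,
real on the real axis, such that
\begin{equation}
u_i(p_i)=1,\qquad u_i(p_k)=0\ \hbox{ for $k<i$},\qquad u_i=0\ \hbox{ on $S$},
\label{u}
\end{equation}
and
\begin{equation}
v_j(s_j)=1,\qquad v_j(s_k)=0\ \hbox{ for $k\neq j$},\qquad
v_j(p_i)=0\ \hbox{ for $i^2\leq j$}.
\label{v}
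\end{equation}
Further, there is $F\in E(D)$, real on the real axis and vanishing on $S$, such that
for all $i$
\begin{equation}
F(p_i)\geq U(p_i)+|s_{12i^4}|+1,\quad\hbox{where}\quad
U=\sum_{k\geq1}k^4\big(|u_k|+|v_k|\big).
\label{F}
\end{equation}
\end{lem}
{\em Proof.} Let $\Pi$ be as in Lemma \ref{product}, and set
$$
u_i(z)=\frac{\Pi(z)}{\Pi(p_i)}\,e_{p_i}(z).
$$
Then (\ref{u}) holds, and $(u_i)$ is small by Lemmas \ref{product} and \ref{newton}
and (\ref{sizes}).

Next, let $\alpha_j=\alpha s_j/|s_j|$, which lies in $D$, and set
$$
v_j(z)=\frac{\Pi(z)}{\Pi'(s_j)(z-s_j)}\,e^{\alpha_j(z-s_j)}
\prod_{i\leq\sqrt j}\frac{z-p_i}{s_j-p_i}.
$$
Then (\ref{v}) holds. Fix $\varepsilon>0$. The maximum principle on the disc
$|z-s_j|\leq1$ shows that $|\Pi(z)/(z-s_j)|\leq Ce^{\varepsilon|z|}$ for all $z$ and
$j$, and $1/|\Pi'(s_j)|\leq e^{o(|s_j|)}$ by Lemma \ref{product}. Since
$|s_j-p_i|\geq1$, it follows from (\ref{power}) and (\ref{sizes}) that the finite
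product has modulus at most
$$
(|z|+C\sqrt j)^{\lfloor\sqrt j\rfloor}\leq e^{\varepsilon|z|+o(j)}.
$$
The exponential factor has modulus at most $e^{h(z)-\alpha|s_j|}$. As $\alpha>0$ and
$|s_j|\geq j/2$, the sequence $(v_j)$ is small.

By (\ref{small}), $U(n)\leq e^{\alpha|n|+o(|n|)}$ for $n\in\Omega$. Lemma
\ref{product} and (\ref{sizes}) then give
$$
\big(U(p_i)+|s_{12i^4}|+1\big)\,e^{-\alpha|p_i|}\,\Pi(p_i)^{-2}\leq e^{o(|p_i|)}.
$$
By Lemma \ref{major} there is an even $\Phi$ of type $0$ such that $\Phi(p_i)$ is at
least the left side of this inequality for every $i$. Since
$|\phi(\alpha z)|\leq2e^{h(z)}$, and $\phi(\alpha n)\geq e^{\alpha|n|}$ for
$n\in\Omega$, the function $F(z)=\Pi(z)^2\Phi(z)\phi(\alpha z)$ has the required
properties.
\eop

\section{Relabelling a permutation}\label{relabel}

The values of $f$ at the points $p_i$ will be chosen one after another, and can be
controlled only within short intervals. The values at the points $s_j$ must then
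complete a permutation in the given conjugacy class. The purpose of this section is
to show that they can be kept small, and can be decided early enough to suit
(\ref{v}). Call a map $\nu:\N\to\N$ allowable if it is injective and
$\nu(i)\geq12i^4$ for all $i$.

\begin{lem}\label{label}
Let $\sigma$ be a permutation of $\Omega$ which moves infinitely many points. Then
to each allowable $\nu$ may be assigned a permutation $\sigma_\nu$ of $\Omega$,
conjugate to $\sigma$, such that for all $i$ and $j$:\\
(a) $\sigma_\nu(p_i)=s_{\nu(i)}$;\\
(b) $|\sigma_\nu(s_j)|\leq C_0j^4$, where $C_0$ is independent of $j$ and $\nu$;\\
(c) $\sigma_\nu(s_j)$ depends only on the values $\nu(k)$ with $k^2\leq j$.
\end{lem}
{\em Proof.} There are infinitely many pairwise disjoint pairs $\{x,\sigma(x)\}$
with $\sigma(x)\neq x$. Taking the point $x$ from every second pair gives a
partition
$$
\Omega=A\cup\sigma(A)\cup B
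$$
into three infinite sets. Set $\rho(a)=\sigma(\sigma(a))$ for $a\in A$, and
$\rho(b)=\sigma(b)$ for $b\in B$. Since only points of $A$ are sent by $\sigma$ into
$\sigma(A)$, the map $\rho$ sends $A\cup B$ into itself.

The first step is to find enumerations $(a_i)$ of $A$ and $(b_i)$ of $B$ such that
\begin{equation}
\rho(a_i),\ \rho(b_i)\in\{a_k,b_k:k\leq6i^2\}\quad\hbox{for all $i$}.
\label{enum}
\end{equation}
Fix any preliminary enumerations, and let $X_0=\emptyset$. Form $X_t$ by adjoining
to $X_{t-1}\cup\rho(X_{t-1})$ the first element of $A$ and the first element of $B$
which are not in $X_{t-1}$. The sets $X_t$ exhaust $A\cup B$, and $X_t$ contains at
least $t$ elements of each of $A$ and $B$. Each of the two elements adjoined at
stage $r$ accounts, together with its iterates under $\rho$, for at most $t-r+1$
points of $X_t$. Hence $X_t$ has at most $t(t+1)$ elements. Now enumerate $A$ and
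$B$ in order of entry into the $X_t$. Then $a_i$ and $b_i$ lie in $X_i$, and their
images under $\rho$ lie in $X_{i+1}$. This gives (\ref{enum}), because
$(i+1)(i+2)\leq6i^2$.

Let $\nu$ be allowable, and let $t_1,t_2,\ldots$ be those terms of the sequence
$(s_j)$, taken in order, which are not of the form $s_{\nu(i)}$. Since
$\nu(i)\geq2i$,
\begin{equation}
t_k\in\{s_1,\ldots,s_{2k}\}.
\label{tk}
\end{equation}
Define a bijection $\ell$ of $\Omega$ by
$$
\ell(a_i)=p_i,\qquad\ell(\sigma(a_i))=s_{\nu(i)},\qquad\ell(b_i)=t_i ,
$$
and set $\sigma_\nu=\ell\circ\sigma\circ\ell^{-1}$. Then (a) is immediate.

The point $\ell^{-1}(s_j)$ is $\sigma(a_i)$ or $b_i$ for some $i\leq j$. By
(\ref{enum}), therefore, $\sigma_\nu(s_j)$ is $p_k$ or $t_k$ for some $k\leq6j^2$,
and (b) follows from (\ref{sizes}) and (\ref{tk}). This argument also shows that
$\sigma_\nu(s_j)$ is determined by the restriction of $\ell^{-1}$ to
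$\{s_1,\ldots,s_{12j^2}\}$. That restriction is determined by the pairs
$(k,\nu(k))$ with $\nu(k)\leq12j^2$. All such pairs have $k^2\leq j$, which proves
(c).
\eop

\section{Proof of Theorem \ref{diagram}}\label{pfdiagram}

Part (i) follows from Lemmas \ref{recur} and \ref{quasi}.

To prove (ii), let $\capa K\geq1$ and let $\sigma$ move infinitely many points. The
notation of \S\ref{system} and \S\ref{relabel} will be retained. Since $F$ has
exponential type, (\ref{sizes}) gives $C_1>0$ such that
\begin{equation}
2F(p_i)+i^2\leq e^{C_1i}\quad\hbox{for all $i$}.
\label{C1}
\end{equation}
Choose $L\geq\max\{1,C_0\}$ so large that
\begin{equation}
L\geq2(\log L+C_1+3).
\label{L}
\end{equation}
An allowable $\nu$, and real numbers $c_i$ with $0\leq c_i\leq Li^2$, will be
constructed by induction.

Let $i\geq1$. Suppose that $c_k$ and $\nu(k)$ have been chosen for $k<i$, the
$\nu(k)$ being distinct and satisfying $\nu(k)\geq12k^4$. By Lemma \ref{label}(c),
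the numbers
$$
d_j=\sigma_\nu(s_j),\qquad j<i^2,
$$
are the same for every allowable continuation of $\nu$, and so are already
determined. Set
\begin{equation}
x_i=LF(p_i)+\sum_{k<i}c_ku_k(p_i)+\sum_{j<i^2}d_jv_j(p_i).
\label{xi}
\end{equation}
This is a real number. Since $|c_k|\leq Lk^4$ and $|d_j|\leq Lj^4$, it differs from
$LF(p_i)$ by at most $LU(p_i)$. Hence (\ref{F}) and (\ref{C1}) give
\begin{equation}
3\leq|s_{12i^4}|<x_i<x_i+Li^2\leq Le^{C_1i}.
\label{window}
\end{equation}
Apply (\ref{gaps}) with $X=Le^{C_1i}$. By (\ref{L}), the number of points of $S$ in
the interval $(x_i,x_i+Li^2]$ is at least
$$
\left\lfloor\frac{Li^2}{\log L+C_1i+3}\right\rfloor\geq2i\geq i+1 .
$$
At least two of these points differ from $s_{\nu(1)},\ldots,s_{\nu(i-1)}$. Let
$s_{\nu(i)}$ be any such point, and set
\begin{equation}
c_i=s_{\nu(i)}-x_i .
\label{ci}
\end{equation}
Then $0\leq c_i\leq Li^2$, and $\nu(i)>12i^4$ by (\ref{window}). This completes the
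inductive step.

Now define
$$
f(z)=LF(z)+\sum_{i\geq1}c_iu_i(z)+\sum_{j\geq1}d_jv_j(z).
$$
The sequences $(u_i)$ and $(v_j)$ are small, and the coefficients have polynomial
growth. Thus $f\in E(D)$, and $f$ is real on the real axis. Since $F$ vanishes on
$S$, it follows from (\ref{u}) and (\ref{v}) that
$$
f(s_j)=d_j=\sigma_\nu(s_j).
$$
Moreover $u_k(p_i)=0$ for $k>i$ and $v_j(p_i)=0$ for $j\geq i^2$, so that
(\ref{xi}), (\ref{ci}) and Lemma \ref{label}(a) give
$$
f(p_i)=x_i+c_i=s_{\nu(i)}=\sigma_\nu(p_i).
$$
Hence the restriction of $f$ to $\Omega$ is the permutation $\sigma_\nu$, which is
conjugate to $\sigma$.

By (\ref{sizes}) and (\ref{window}), $f(p_i)>6i^4$ while $|p_i|=O(i)$. A
quasi-linear function is $O(|n|)$ on the integers, and so $f$ is not quasi-linear. A
polynomial which permutes $\Omega$ must be linear, and so $f$ is transcendental.
Finally, there were at least two choices for $f(p_i)$ at every step, and therefore
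the construction yields uncountably many functions.
\eop

\section{Proof of Theorem \ref{main}}\label{pfmain}

Let $f$ be a transcendental entire function which permutes $\Omega$, and suppose
that $\tau(f)<\gamma_\Omega$. Choose $t$ with $\tau(f)<t<\gamma_\Omega$, and let $D$
be the disc $|w|\leq t$. Then $D$ is admissible, $f\in E(D)$ and
$\capa\phi(D)<1$. By Theorem \ref{diagram}(i) the function $f$ is quasi-linear, and
Lemma \ref{third} gives $\tau(f)\geq\pi/3$. This is impossible by (\ref{num}), and
(i) is proved.

For (ii), apply Theorem \ref{diagram}(ii) to the disc $|w|\leq\gamma_\Omega$. The
resulting functions have type at most $\gamma_\Omega$, and equality holds by (i).
\eop

\section{Proof of Theorem \ref{tame}}\label{pftame}

Choose $t$ with $\tau(f)<t<\pi$. For small $|x|$, the representation (\ref{borel})
gives
$$
\sum_{n\geq1}f(n)x^n=\frac1{2\pi i}\int_{|w|=t}\frac{xe^w}{1-xe^w}\,B(w)\,dw .
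$$
The series has integer coefficients, and by hypothesis it converges for $|x|<1$. The
integral is analytic on a neighbourhood of the segment $[-1,0]$, because $e^{-w}$
does not meet $(-\infty,0]$ for $|w|=t$. Hence the series extends analytically
across $-1$, and is rational by Lemma \ref{rational}(ii). If $\Omega=\Z$ the same
argument applies to $f(-z)$. Thus the series (\ref{series}) are rational, and the
theorem follows from Lemmas \ref{quasi} and \ref{third}.
\eop

\noindent
{\em Remark.} In Theorem \ref{main}(ii) it is the conjugacy class which is
prescribed, and this cannot be strengthened to the permutation itself. There are
uncountably many permutations with $|\sigma(n)-n|\leq1$ for all $n$. By Theorem
\ref{tame}, those which extend to entire functions of type less than $\pi$ are
linear on each residue class to some modulus, and so are countable in number.

\end{document}
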